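\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[numbers]{natbib}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\rsd}{\ensuremath{\mathit{RSD}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cG}{\mathcal{G}}

\title{Random Serial Dictatorship Is Hard to Compute\\ on Almost All Profiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Computing the probabilities of \emph{random serial dictatorship ($\rsd$)} is \#P-complete, but the known proofs rely on carefully designed preferences. We show that, in the assignment setting, hardness is typical. Unless \textsc{Clique} has a randomized fixed-parameter algorithm, no polynomial-time algorithm computes the lottery of even one agent on \emph{any} constant fraction of all profiles with $n$ agents and $n$ houses. The same holds for additive error $n^{-\omega(1)}$. The $O(\log n)$ digits obtained by sampling are therefore the best possible in polynomial time, even for uniformly random preferences. In the voting setting, by contrast, uniformly random weak preferences admit an exact algorithm with polynomial expected running time.
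\end{abstract}

\section{Introduction}

Lotteries are the standard way of treating agents fairly when a collective decision must be made without money. One of the most widely used is \emph{random serial dictatorship ($\rsd$)}, which lines up the agents in a uniformly random order. In the \emph{assignment setting}, each agent in turn takes the best house that is still available. In the \emph{voting setting}, each agent in turn discards all but his favorite remaining alternatives. $\rsd$ is strategyproof, \emph{ex post} efficient, and anonymous \citep{AS98,BM01}. Drawing an outcome is easy. The underlying probabilities are needed, however, when houses are shared over time, or when $\rsd$ is compared or combined with other mechanisms.

Aziz, Brandt, and Brill \citep{ABB13} proved that computing these probabilities is \#P-complete in both settings. Saban and Sethuraman \citep{SS15} independently obtained the result for assignment, and showed that it is NP-complete to decide whether a given probability is positive. Aziz and Mestre \citep{AM14} gave efficient algorithms for instances with few houses, alternatives, or agent types. Caragiannis and Homrighausen \citep{CH24} extended \#P-hardness to expected welfare and studied its estimation by sampling.

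All of these hardness results concern specially constructed profiles. They leave open the possibility that a fast algorithm works on nearly every profile. This possibility must be taken seriously, because worst-case hardness in social choice often disappears under \emph{impartial culture}, where preferences are independent and uniformly random. For example, Dodgson winners are then usually easy to find in large electorates \citep{HH09}, and neutral voting rules that are far from dictatorial can be manipulated by random guessing with non-negligible probability \citep{IKM12}. Xia and Zheng \citep{XZ22} proved hardness of winner determination beyond the worst case, but in semi-random models where an adversary still influences the profile.

We show that, in the assignment setting, $\rsd$ remains intractable under impartial culture. For every $\eta>0$, no polynomial-time algorithm computes the first agent's probabilities on an $\eta$ fraction of the profiles of every size. This holds even if an additive error of $n^{-\omega(1)}$ is allowed, whereas sampling achieves error $n^{-C}$ in polynomial time for every constant $C$. The only assumption is a standard \emph{worst-case} one, the randomized version of $\mathrm{FPT}\neq\mathrm{W}[1]$.\footnote{This assumption is stronger than the intractability of \#P. We do not use the Exponential Time Hypothesis, whose refutation was recently announced \citep{Ope26}.} To our knowledge, no average-case hardness result for $\rsd$ was previously known. We also observe that the two settings, which are equally hard in the worst case, differ on average: voting with uniformly random weak preferences is easy.

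Reductions from the worst case to the average case are known for the permanent over large fields \citep{Lip91} and for counting cliques \citep{GR18,BBB19}. They exploit the fact that the quantity of interest is a low-degree polynomial of the input. We know of no comparable structure for rankings. Our reduction instead \emph{finds} a worst-case instance among the least preferred houses of a few agents in a random profile. It then changes the rankings of these agents in a statistically invisible way. An alternating sum over the changes, of the kind used in low-degree testing \citep{AKKLR05}, cancels the contribution of almost every order of the agents. What remains is dominated by orders whose last few picks spell out the solution of the instance.

\section{Preliminaries}

Let $[m]=\{1,\ldots,m\}$ and $x^+=\max\{x,0\}$. The set of \emph{agents} is $N=[n]$. A \emph{preference profile} $R=(R_1,\ldots,R_n)$ contains one preference relation for each agent, and an \emph{order} $\pi$ is a permutation of $N$. An event holds \emph{with high probability} if its probability is $1-o(1)$.

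\textsc{Clique} asks whether a graph with $\nu$ vertices contains $\kappa$ pairwise adjacent vertices. It is W[1]-complete \citep{DF95}. A \emph{randomized fixed-parameter algorithm} for it has bounded error and running time $f(\kappa)\nu^{O(1)}$. Here and below, $f$ denotes a computable function, not always the same one, and the exponent is an absolute constant.

We will reduce from the following form of the problem. A \emph{system} has variables $x_1,\ldots,x_k$ with domains $V_1,\ldots,V_k\subseteq[D]$. Each of its \emph{constraints} has the form $\alpha(x_j)=\beta(x_{j'})$, where $j\ne j'$ and $\alpha,\beta$ are explicitly listed functions with values in $[D]$. Every variable occurs in at least one and at most four constraints. A system is \emph{rigid} if it has a solution and, for every set $F$ of constraints, at most $D^{2|F|}$ choices of values for the variables satisfy all constraints outside $F$. Taking $F=\emptyset$ shows that the solution is unique.

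\begin{lemma}\label{lem:rigid}
Given a graph with $\nu$ vertices and an integer $2\le\kappa\le\nu$, one can construct in randomized polynomial time a system with $k=O(\kappa^4)$ and $D=\nu^2$ with the following properties. If the graph has no $\kappa$-clique, the system has no solution. Otherwise, the system is rigid with probability at least $(8\lceil\log_2\nu\rceil+8)^{-\kappa}$.
\end{lemma}

\begin{proof}
We first isolate a clique by the method of Valiant and Vazirani \citep{VV86}. Start with $\kappa$ copies $W_1,\ldots,W_\kappa$ of the vertex set, and call a tuple in $W_1\times\cdots\times W_\kappa$ \emph{good} if its entries are pairwise adjacent. For $a=1,\ldots,\kappa$, choose $\ell$ uniformly from $[\lceil\log_2\nu\rceil+1]$ and keep each vertex of $W_a$ independently with probability $2^{-\ell}$. Suppose that $t\ge1$ vertices of $W_a$ occur in good tuples before this step. If $2t\le2^\ell<4t$, then exactly one of them is kept with probability at least $1/8$. Hence, if there is a $\kappa$-clique, exactly one good tuple remains with at least the stated probability.

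For each $a$, create a grid of variables with domain $W_a$ that has $\kappa+1$ rows and $(\kappa+1)(\kappa-1)$ columns. Require neighboring variables to be equal. For each pair $a<b$, reserve $\kappa+1$ columns in each of the two grids and match them up. For every matched pair of columns, add a \emph{link variable} whose domain consists of the adjacent pairs in $W_a\times W_b$. Two constraints require its two coordinates to equal the top variables of the two columns. The solutions of this system correspond to the good tuples.

Assume that the good tuple is unique, and delete a set $F$ of constraints. Each deletion either increases the number of connected components of the grids by at most one or frees at most one link variable. So at most $D^{\kappa+|F|}$ choices of values satisfy the remaining constraints, which suffices if $|F|>\kappa$. If $|F|\le\kappa$, choose in each grid a row without deletions. For each pair $a<b$, one of the $\kappa+1$ links has no deletion in its two constraints or its two columns. The values of the chosen rows thus form the good tuple. This determines $\kappa$ of the components and leaves at most $D^{|F|}$ choices.
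\end{proof}

We use two standard inequalities. The first is due to McDiarmid \citep{McD89}. If a function of $n$ independent random variables changes by at most $c$ when one variable is changed, then it deviates from its mean by $t$ or more with probability at most $2\exp(-2t^2/(c^2n))$. The second is familiar from the theory of uniformity norms \citep[see, e.g.,][]{Gow01}. For $\tau^0,\tau^1\in[K]^r$ and $\omega\in\{0,1\}^r$, write $\tau^\omega=(\tau_1^{\omega_1},\ldots,\tau_r^{\omega_r})$ and $|\omega|=\sum_i\omega_i$.

\begin{lemma}\label{lem:box}
Let $\psi\colon[K]^r\to[0,1]$, and let $\tau^0,\tau^1$ be independent and uniform in $[K]^r$. Then
\[
\E\prod_{\omega\in\{0,1\}^r}\psi(\tau^\omega)\ \ge\ \bigl(\E\,\psi(\tau^0)\bigr)^{2^r}.
\]
\end{lemma}

\begin{proof}
Duplicate the coordinates one at a time. Each step replaces the mean of a conditional expectation by the mean of its square, which is at least the square of its mean.
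\end{proof}

\section{Voting Setting}

In the voting setting, each $R_i$ is a weak order on a set $A$ of $m$ alternatives. For $B\subseteq A$, let $\max_{R_i}(B)$ be the set of agent $i$'s favorite elements of $B$. $\rsd$ starts with $B=A$, lets the agents replace $B$ by $\max_{R_i}(B)$ in a uniformly random order, and returns a uniformly random element of the final set. Although computing the resulting lottery is \#P-complete \citep{ABB13}, a simple dynamic program, in the spirit of those in \citep{AM14}, is fast on average.

\begin{theorem}\label{thm:voting}
If each $R_i$ is uniformly distributed over the weak orders on $A$, the $\rsd$ lottery can be computed exactly in expected time polynomial in $n$ and $m$.
\end{theorem}

\begin{proof}
Let $L(B)$ be the $\rsd$ lottery of the profile restricted to $B$, and let $N(B)$ be the set of agents who are not completely indifferent on $B$. If $N(B)=\emptyset$, then $L(B)$ is uniform on $B$. Otherwise, conditioning on the first agent from $N(B)$ in the order gives
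\[
L(B)=\frac1{|N(B)|}\sum_{i\in N(B)}L\bigl(\max\nolimits_{R_i}(B)\bigr).
\]
All probabilities are multiples of $1/(n!\,m!)$. Apart from $A$, the recursion only visits subsets of the sets $\max_{R_i}(A)$. Let $w_m$ be the number of weak orders on $m$ alternatives. Counting those with a unique top element gives $w_m\ge m\,w_{m-1}$. Therefore $|\max_{R_i}(A)|=j$ with probability $\binom mj w_{m-j}/w_m\le1/j!$. The expected number of sets visited is at most $1+n\sum_j2^j/j!=O(n)$.
\end{proof}

\section{Assignment Setting}

In the assignment setting, each $R_i$ is a linear order on a set $H$ of $n$ houses. Let $p_{ih}(R)$ be the probability that agent $i$ takes house $h$ when the agents pick in a uniformly random order.

Consider a possibly randomized algorithm whose input is a profile $R$ and a positive integer $C$. Its output is \emph{accurate} if it is within $n^{-C}$ of $p_{1h}(R)$ for every $h\in H$. The algorithm has \emph{success rate $\eta$} if, for all $n$ and $C$, its output is accurate with probability at least $\eta$ when $R$ is drawn uniformly from all $(n!)^n$ profiles. Sampling $n^{2C+1}$ orders takes time $n^{2C+O(1)}$ and is accurate with high probability on every profile. Theorem~\ref{thm:main} will show that the exponent must grow with $C$, however small the success rate.

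We generate a random profile from independent \emph{costs} $u_{ih}$ that are uniform in $[0,1]$, with each agent preferring cheaper houses. A constant number $s$ of agents will be \emph{special}, and the other $n-s$ are \emph{background agents}. For $X\subseteq H$ with $|X|\ge s$, let $q(X)$ be the probability that, when only the background agents pick in a random order, the first $n-|X|$ of them leave exactly the houses in $X$. This probability is taken over the order alone, so $q$ is a function of the background costs. For every $x\in\{s,\ldots,n\}$,
\begin{equation}\label{eq:total}
\sum_{|X|=x}q(X)=1 .
\end{equation}

A set $X$ of size $s$ has $q(X)=0$ whenever some background agent ranks one of its houses first. We therefore work with houses that no background agent ranks very highly. Let $K=\lceil\ln\ln n\rceil$. A house is \emph{quiet} if its cost exceeds $K/n$ for every background agent. Let $U$ be the set of quiet houses. Houses are quiet independently with probability $(1+o(1))e^{-K}$, so with high probability $n^{1-o(1)}\le|U|\le n/2$. Our first lemma shows that almost all sets of $s$ quiet houses receive nearly their share of \eqref{eq:total}.

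\begin{lemma}\label{lem:quiet}
Fix $s$, and let $X$ be a uniformly random $s$-element subset of $U$. With high probability, $q(X)\ge\frac12e^{-sK}n^{-s}=n^{-s-o(1)}$.
\end{lemma}

\begin{proof}
We may instead choose $X$ uniformly from the $s$-element subsets of $H$ and condition the costs on $X\subseteq U$. This reweights the distribution by $\binom{|U|}s/\E\binom{|U|}s$. The weight tends to $1$ in probability, so the two distributions have total variation distance $o(1)$.

Replace each cost $u$ by $-\ln(1-u)$. Unconditioned costs are then exponential with rate $1$. The cheapest house in $X$ costs agent $i$ the amount $a+\rho_i$, where $a=-\ln(1-K/n)\ge K/n$ and the $\rho_i$ are exponential with rate $s$. The $\rho_i$ are independent of each other and of the costs on $H\setminus X$.

Give the background agents independent uniform times $t_i\in[0,1]$, and let them pick from $H\setminus X$ in decreasing order of time. Let $c_i$ be the cost of the house that agent $i$ takes, and put $\xi_i=(c_i-a)^+$. If $\rho_i>\xi_i$ for all $i$, the agents make the same picks when $X$ is available, and so they leave $X$. Given $t$, the $c_i$ are independent. The agent with the $j$th smallest time $t_{(j)}$ faces $j$ houses, so his cost is exponential with rate $j$.

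Put $\ell=K^{1/10}$ and $\lambda(y)=\min\{K,\;y^{-3/2}/(\ell n)\}$. Call this run \emph{typical} if
\[
\sum_ic_i\le\ln n+K\qquad\text{and}\qquad\sum_i\bigl(\xi_i-\lambda(t_i)\bigr)^+\le\ell^{-1/2}.
\]
We claim that it is typical with high probability. The first sum has mean at most $\ln n+1$ and variance at most $2$, so Chebyshev's inequality applies. For the second sum, recall that the $t_{(j)}$ are jointly distributed as $S_j/S_{n-s+1}$, where $S_j$ is the $j$th partial sum of independent exponentials with rate $1$. Hence, with high probability, $t_{(j)}\le\ell^{2/3}j/n$ for all $j$. Fix such a $t$. Using $x+y\ge x^{1/4}y^{3/4}$, we get
\[
j\bigl(a+\lambda(t_{(j)})\bigr)\ \ge\ \min\Bigl\{Kj,\ \ell^{10}\frac jn+\ell^{-2}\Bigl(\frac nj\Bigr)^{1/2}\Bigr\}\ \ge\ \min\Bigl\{Kj,\ \ell\Bigl(\frac nj\Bigr)^{1/8}\Bigr\}.
\]
Since $e^{-x}\le1/x$, the conditional mean of the second sum is
\[
\sum_j\frac{e^{-j(a+\lambda(t_{(j)}))}}{j}\ \le\ \sum_{j\le n}\Bigl(\frac1{Kj^2}+\frac{(j/n)^{1/8}}{\ell j}\Bigr)\ \le\ \frac2K+\frac8\ell .
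\]
The claim follows from Markov's inequality.

Now consider the following function of the costs:
\[
Y=\E_t\Bigl[\one[\text{the run is typical}]\prod_i\one[\rho_i>\xi_i]\,e^{s\xi_i}\Bigr].
\]
The first condition of typicality gives $q(X)\ge e^{-sK}n^{-s}Y$. It thus suffices to show that $Y\to1$ in probability. Integrating over the $\rho_i$ shows that $\E Y$ is the probability of a typical run, which is $1-o(1)$.

For the second moment, take independent time vectors $t,t'$, with associated values $\xi_i,\xi_i'$. Integrating over the $\rho_i$ leaves the factor $\exp(s\sum_i\min\{\xi_i,\xi_i'\})$. If both runs are typical, then
\[
\sum_i\min\{\xi_i,\xi_i'\}\le2\ell^{-1/2}+\sum_i\Lambda_i,\qquad\text{where }\Lambda_i=\lambda(\max\{t_i,t_i'\}).
\]
The $\Lambda_i$ are independent. As $\max\{t_i,t_i'\}$ has density $2y$ on $[0,1]$, we have $\E\Lambda_i\le4/(\ell n)$ and $\Pr[\Lambda_i>1]\le n^{-4/3}$. Therefore
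\[
\E e^{s\Lambda_i}\le1+e^s\,\E\Lambda_i+e^{sK}\Pr[\Lambda_i>1]=1+o(1/n).
\]
It follows that $\E Y^2\le1+o(1)$, so the variance of $Y$ tends to zero.
\end{proof}

We now describe the reduction. Fix a rigid system with solution $x^*$. Our goal is to find $x_1^*$. Let $n=D^{1000}$. In the next three lemmas, $k$ is fixed and $D\to\infty$. All estimates are uniform over the system and the thresholds introduced below.

There are three kinds of special agents. Agent $1$ is the \emph{observer}. Each variable $j\ge2$ has one \emph{collector}. Each constraint $\alpha(x_j)=\beta(x_{j'})$ has two pairs of \emph{testers}. The members $i,i'$ of a pair are \emph{partners}. Tester $i$ belongs to variable $j$ and has a \emph{key} $\varphi_i\colon V_j\to[D]$, and tester $i'$ belongs to $j'$ and has a key $\varphi_{i'}\colon V_{j'}\to[D]$. The keys are $(\alpha,\,D+1-\beta)$ for the first pair and $(D+1-\alpha,\,\beta)$ for the second. Thus the values $v,v'$ satisfy the constraint if and only if
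\begin{equation}\label{eq:partner}
\varphi_i(v)+\varphi_{i'}(v')\le D+1
\end{equation}
holds for both pairs. Every variable has between two and eight testers. We call testers and collectors \emph{switching agents} and denote their number by $r$. The number $s=r+1$ of special agents equals $k$ plus the number of testers, so $s\le9k$.

Let $\theta=1/\lceil n^{1/(200r)}\rceil$. The \emph{tail} of a switching agent consists of the houses that cost him at least $1-\theta$. His \emph{rear} consists of those that cost him at least $1-\theta/2$. We divide the cost interval $[1-\theta,1-\theta/2)$ into equal \emph{slots}, numbered from cheapest to most expensive. A tester has $2D+1$ slots and a collector has three.

A \emph{label} is a triple $\gamma=(j,v,b)$, where $j$ is a variable, $v\in V_j$, and $b$ lists a number $b_i\in[K]$ for each switching agent $i$ of variable $j$. The number of labels is $G\le kDK^9=n^{0.001+o(1)}$. A \emph{gadget} for $\gamma$ is a tuple of distinct quiet houses, namely a \emph{center} $z_\gamma$ and one \emph{leaf} $y_{\gamma i}$ for each tester $i$ of $j$, with the following properties.
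\begin{enumerate}[label=(\roman*)]
\item For each tester $i$ of $j$, both $y_{\gamma i}$ and $z_\gamma$ lie in his slot $2\varphi_i(v)$, and he ranks $y_{\gamma i}$ immediately above $z_\gamma$.
\item For each tester $i$ of $j$, the leaf $y_{\gamma i}$ lies in slot $2(D+1-\varphi_i(v))+1$ of his partner.
\item If $j\ge2$, then $z_\gamma$ lies in slot $1$ of the collector of $j$. If $j=1$, then $z_\gamma$ lies in slot $2$ of every collector.
\item In all other cases, each house of the gadget lies in the rear of each switching agent.
\end{enumerate}
The reduction draws the cost matrix $u$. It then selects, uniformly at random, a family $\Gamma$ of pairwise disjoint gadgets containing one gadget for each label. It fails if there is no such family. Observe that the selection does not alter $u$.

A tester $i$ \emph{switches} a gadget of his variable by exchanging his costs for $y_{\gamma i}$ and $z_\gamma$. A collector switches a gadget of his variable by translating his cost for $z_\gamma$ from slot $1$ to slot $3$. Let $\tau\in[K]^r$ assign a \emph{threshold} to each switching agent. We denote by $R(\tau)$ the profile obtained when every switching agent $i$ switches exactly those selected gadgets of his variable that have $b_i\le\tau_i$.

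\begin{lemma}\label{lem:uniform}
The selection succeeds with high probability. For every $\tau$, the profile $R(\tau)$ is within total variation distance $o(1)$ of a uniformly random profile. Up to total variation error $o(1)$, the construction can be carried out in time $f(k)n^{O(1)}$.
\end{lemma}

\begin{proof}
Define a \emph{$\tau$-gadget} like a gadget, but with (i) and (iii) as they read after switching. That is, a tester with $b_i\le\tau_i$ ranks the center immediately above his leaf, and a collector with $b_i\le\tau_i$ has the center in slot $3$. We also allow $\tau=0$, which gives the original definition. Let $\cG_\tau(u)$ be the set of families of disjoint $\tau$-gadgets, one for each label.

For a fixed family $\Gamma$ of disjoint tuples, switching is a volume-preserving bijection from $\{u:\Gamma\in\cG_0(u)\}$ to $\{u:\Gamma\in\cG_\tau(u)\}$. Indeed, it only permutes and translates coordinates, and exchanging two adjacent houses does not disturb the adjacency of other pairs. The same argument for a single tuple shows that the expected number $m_\gamma$ of $\tau$-gadgets for $\gamma$ does not depend on $\tau$.

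We first bound $m_\gamma$ from below. Suppose that the variable of $\gamma$ has $t\le8$ testers. There are $(1-o(1))n^{t+1}$ tuples of distinct houses, and each is quiet with probability $n^{-o(1)}$. Condition (i) holds for a tester if the center lies in the more expensive half of its slot, the cost of the leaf is within $1/n$ below that of the center, and no other house falls into this window. The requirements on the leaves have probability $n^{-t}$. The houses outside the tuple avoid the windows with probability at least $(1-1/n)^{nt}\ge4^{-t}$. At most $9r$ further costs are restricted. Each must lie in an interval of length at least $\theta/6$, except for at most $16$ whose intervals have length at least $\theta/(12D)$. For large $n$, we obtain
\[
m_\gamma\ \ge\ n^{1-o(1)}\,\theta^{9r}D^{-16}\ =\ n^{1-0.045-0.016-o(1)}\ \ge\ n^{0.9}.
\]

A $\tau$-gadget for $\gamma$ is determined by its center. Suppose that all costs of one house $h$ are changed. This affects whether a house $z$ is a center only if $z=h$, or if $h$ is adjacent to $z$ in one of $t$ rankings before or after the change. So the number of $\tau$-gadgets changes by at most $33$. By McDiarmid's inequality, with probability $1-\exp(-\Omega(n^{0.2}))$ every label $\gamma$ has $(1\pm n^{-0.3})m_\gamma$ of them. Each house belongs to at most nine $\tau$-gadgets for a given label. On this event, independent uniform choices of one $\tau$-gadget per label are therefore disjoint with probability $1-O(G^2n^{-0.9})=1-o(1)$. Hence $|\cG_\tau(u)|=(1+o(1))M$ on this event, where $M=\prod_\gamma m_\gamma$. Since always $|\cG_\tau(u)|\le n^G=\exp(o(n^{0.2}))$, we conclude that
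\begin{equation}\label{eq:L1}
\E\,\Bigl|\frac{|\cG_\tau(u)|}{M}-1\Bigr|=o(1).
\end{equation}
In particular, the selection succeeds with high probability.

Let $\mu_\tau$ be the measure with constant density $1/M$ on the pairs $(u,\Gamma)$ with $\Gamma\in\cG_\tau(u)$. By \eqref{eq:L1}, it is within $L^1$ distance $o(1)$ of the law obtained by drawing $u$ uniformly and then $\Gamma$ uniformly from $\cG_\tau(u)$. Thus the pair drawn by the reduction is $o(1)$-close to $\mu_0$, switching maps $\mu_0$ to $\mu_\tau$, and the first marginal of $\mu_\tau$ is $o(1)$-close to uniform. This proves the second statement.

To carry out the selection, list the at most $n$ gadgets for each label, choose one per label independently, and fail if two of them overlap. Real numbers are used only in $f(k)n^{O(1)}$ comparisons among costs, translated costs, and fixed rational numbers. With high probability, $O(\log n)$ bits of each cost decide all of these comparisons.
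\end{proof}

Each profile $R(\tau)$ on its own thus looks random. We next show that $2^r$ of them together reveal $x_1^*$. Fix $\tau^0,\tau^1\in[K]^r$ with $\tau_i^0<\tau_i^1$ for all $i$. Each switching agent now has two rankings, numbered $0$ and $1$. Every gadget that he switches in ranking $0$ is also switched in ranking $1$. Define
\[
\Delta(h)=\binom ns\sum_{\omega\in\{0,1\}^r}(-1)^{|\omega|}\,p_{1h}\bigl(R(\tau^\omega)\bigr).
\]
The \emph{run} $(\pi,\omega)$ is the sequence of picks under the order $\pi$ and the profile $R(\tau^\omega)$. Let
\[
\delta_\pi(h)=\sum_{\omega}(-1)^{|\omega|}\,\one[\text{the observer takes $h$ in the run }(\pi,\omega)].
\]
Let $X_\pi$ be the set of houses available to the first special agent in $\pi$. It does not depend on $\omega$. The positions of the special agents in a random order are independent of the relative order of the background agents, so $\Pr[X_\pi=X]=q(X)\binom{|X|-1}{s-1}/\binom ns$. Hence
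\begin{equation}\label{eq:expand}
\Delta(h)=\sum_{X:\,q(X)>0}\binom{|X|-1}{s-1}\,q(X)\;\E_\pi\bigl[\delta_\pi(h)\mid X_\pi=X\bigr].
\end{equation}

Only a few sets contribute to this sum. A \emph{pattern} assigns to each tester $i$ a label $\gamma(i)$ of his variable, in such a way that the values in the labels of any two partners satisfy \eqref{eq:partner}. Its \emph{houses} are the leaves $y_{\gamma(i)i}$ and the centers $z_{\gamma(i)}$. A pattern that uses $k+d$ distinct labels has \emph{excess} $d\ge0$ and exactly $s+d$ houses. A set of houses is \emph{relevant} if it contains the houses of some pattern and is contained in the tail of some switching agent. Tails are not affected by switching.

A pattern of excess $0$ uses one label per variable, and the values in these labels satisfy all constraints. A relevant set of size $s$ is therefore the union of $k$ gadgets with labels $\gamma_j=(j,x_j^*,b^j)$. Let $X^*$ be the union of this form in which $b_i^j=\tau_i^1$ for all $j$ and all switching agents $i$ of $j$.

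\begin{lemma}\label{lem:cancel}
The following statements hold for every order $\pi$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $X_\pi$ is not relevant, then $\delta_\pi(h)=0$ for all $h$.
\item If $X_\pi$ is a relevant set of size $s$, with labels $\gamma_1,\ldots,\gamma_k$, then $\delta_\pi(z_{\gamma_1})\ge0$.
\item If $X_\pi=X^*$ and $\pi$ ends with the testers, then the collectors, and then the observer, then $\delta_\pi(z_{\gamma_1})=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A switching agent is \emph{pivotal} in a run if his two rankings select different houses from the set available to him. A run is \emph{live} if all switching agents are pivotal and precede the observer.

In a run that is not live, let $i$ be the first switching agent who is not pivotal or comes after the observer. Flipping $\omega_i$ changes nothing before his turn, so he is still the first such agent. The observer's house does not change either, because the observer has already picked or $i$ takes the same house as before. This pairs up the runs that are not live, with opposite signs. Thus $\delta_\pi(h)$ equals the corresponding sum over live runs.

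(a) Suppose that $(\pi,\omega)$ is live. We show that $X_\pi$ is relevant. The first special agent is a pivotal switching agent. His two rankings agree on the houses outside his tail and rank them first. So $X_\pi$ is contained in his tail.

The two rankings of a tester $i$ differ by disjoint swaps of adjacent houses. Since he is pivotal, his two best available houses form one of the swapped pairs $\{y_{\gamma(i)i},z_{\gamma(i)}\}$. In particular, both lie in $X_\pi$. Let $i,i'$ be partners, let $v,v'$ be the values in $\gamma(i),\gamma(i')$, and assume by symmetry that $i$ picks first. The leaf $y_{\gamma(i')i'}$ is available to $i'$, and hence also to $i$. So $i$ ranks it below his own pair. By (i) and (ii),
\[
2\varphi_i(v)<2\bigl(D+1-\varphi_{i'}(v')\bigr)+1,
\]
which is equivalent to \eqref{eq:partner}. The labels $\gamma(i)$ therefore form a pattern.

(b) Consider a live run in which the observer takes $z_{\gamma_1}$. The collector of $j$ must take a house that he prefers to $z_{\gamma_1}$. By (iii) and (iv), this house is $z_{\gamma_j}$, and it lies in his slot $1$. It is the only house in $X_\pi$ whose cost can differ between his two rankings. As he is pivotal, he switches $\gamma_j$ in his other ranking, so he uses ranking $0$.

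All centers in $X_\pi$ thus go to the collectors and the observer. Each tester of $j$, being pivotal, must then take his leaf of $\gamma_j$, and he would take the center under his other ranking. So he also uses ranking $0$. Hence only $\omega=0$ can contribute to $\delta_\pi(z_{\gamma_1})$, and its sign is positive.

(c) By the argument for (b), it suffices to check that the run with $\omega=0$ is live and gives $z_{\gamma_1}$ to the observer. Every switching agent of $j$ switches $\gamma_j$ in ranking $1$ but not in ranking $0$. By \eqref{eq:partner} and (iv), each tester ranks his own pair above the rest of $X^*$. The testers are therefore pivotal and take their leaves, one after another. The collector of $j$ then takes $z_{\gamma_j}$, whereas under ranking $1$ he would take $z_{\gamma_1}$. Finally, the observer takes $z_{\gamma_1}$.
\end{proof}

Relevant sets with more than $s$ houses can contribute to \eqref{eq:expand} with either sign. Rigidity and the shortness of the tails make their total contribution negligible.

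\begin{lemma}\label{lem:signal}
With high probability, both of the following hold. Some label $\gamma=(1,x_1^*,b)$ has $\Delta(z_\gamma)\ge n^{-s-o(1)}$. Every label $\gamma=(1,v,b)$ with $v\ne x_1^*$ has $|\Delta(z_\gamma)|\le n^{-s}\sqrt\theta$.
\end{lemma}

\begin{proof}
We first count the patterns of excess $d$, where $0\le d\le8k$. In such a pattern, the set $J$ of variables with more than one label has size at most $d$. Give each variable the value in the label of its first tester. This satisfies every constraint that does not involve $J$, and at most $4d$ constraints involve $J$. For given $J$, rigidity allows at most $D^{8d}$ choices of these values. There are at most $D^{7d}$ choices for the values of the other testers of $J$, and $n^{o(1)}$ choices for $J$ and the vectors $b$. So there are at most $n^{o(1)}D^{15d}$ patterns of excess $d$.

With high probability, every tail contains at most $2\theta n$ houses and $n^{1-o(1)}\le|U|\le n/2$. Condition on these events, on the success of the selection, and on all background costs. The number of relevant sets that consist of the houses of a pattern of excess $d$ and $w$ further houses is at most
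\[
n^{o(1)}D^{15d}\,\frac{(2\theta n)^w}{w!}.
\]

The function $q$ is now fixed. The joint law of $\Gamma$ and the special agents' costs is invariant under all permutations of $H$ that preserve $U$. We may therefore apply a uniformly random such permutation $\sigma$ to them, which maps the relevant sets to the new relevant sets. If $X$ has $x_1$ houses inside $U$ and $x_2$ outside, and $x=x_1+x_2$, then $\sigma(X)$ is uniformly distributed over
\[
\binom{|U|}{x_1}\binom{n-|U|}{x_2}\ \ge\ \Bigl(\frac{|U|}{x}\Bigr)^{x}
\]
sets. By \eqref{eq:total}, $\E_\sigma\,q(\sigma(X))\le(x/|U|)^x$. For $x=s+d+w$, we have
\[
\binom{x-1}{s-1}\frac{x^x}{w!}\ \le\ 2^x\,x^{s+d}\,e^x\ =\ O(12^w),
\]
with a constant that depends only on $k$. Consequently,
\[
\E\sum_{\substack{X\text{ relevant}\\|X|>s}}\binom{|X|-1}{s-1}q(X)
\ \le\ \frac{n^{o(1)}}{|U|^{s}}\sum_{(d,w)\ne(0,0)}\Bigl(\frac{D^{15}}{|U|}\Bigr)^{d}\Bigl(\frac{24\,\theta n}{|U|}\Bigr)^{w}
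\ \le\ n^{-s+o(1)}\,\theta .
\]
The last step uses $D^{15}/|U|=n^{-0.985+o(1)}\le\theta$ and $\theta=n^{-\Omega(1)}$. We have $|\delta_\pi(h)|\le2^r$. By Markov's inequality, with high probability the relevant sets of size greater than $s$ thus contribute at most $n^{-s}\sqrt\theta$ in absolute value to \eqref{eq:expand}, for all $h$ simultaneously.

By Lemma~\ref{lem:cancel}(a), only the relevant sets of size $s$ remain. None of them contains the center of a label $(1,v,b)$ with $v\ne x_1^*$, so they contribute nothing for such a center. This proves the second statement. Let $z$ be the center for variable $1$ in $X^*$. By Lemma~\ref{lem:cancel}(b) and (c), their contributions to $\Delta(z)$ are nonnegative, and $X^*$ contributes at least $q(X^*)/s!$. By the invariance noted above, $X^*$ is a uniformly random $s$-element subset of $U$. Lemma~\ref{lem:quiet} now gives, with high probability,
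\[
\Delta(z)\ \ge\ \frac{q(X^*)}{s!}-n^{-s}\sqrt\theta\ \ge\ n^{-s-o(1)}.\qedhere
\]
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\eta>0$. If some algorithm for the $\rsd$ probabilities has success rate $\eta$ and running time $f(C)n^{O(1)}$, then \textsc{Clique} has a randomized fixed-parameter algorithm.
\end{theorem}

\begin{proof}
Given a system, draw $u$ and $\Gamma$ as above. Independently, draw $\tau^0$ and $\tau^1$ uniformly from $[K]^r$. Run the algorithm with $C=19k$ on each of the $2^r$ profiles $R(\tau^\omega)$, using fresh random bits each time. Fail if $\tau_i^0=\tau_i^1$ for some $i$, which happens with probability at most $r/K=o(1)$. Otherwise, rename the two thresholds of each agent so that $\tau_i^0<\tau_i^1$. This only permutes the $2^r$ profiles. Use the answers to estimate $\Delta(z_\gamma)$ for all labels $\gamma=(1,v,b)$, and output the value $v$ of a label with the largest estimate.

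Suppose that the system is rigid. If all answers are accurate, then $C\ge2s+1$ implies that each estimate has error at most $2^rn^{s-C}\le2^rn^{-s-1}$. If the conclusion of Lemma~\ref{lem:signal} also holds and $n$ is large, the output is $x_1^*$.

It remains to bound the probability that all answers are accurate. Given $(u,\Gamma)$, let $\psi(\tau)$ be the probability that the algorithm is accurate on $R(\tau)$. Put $\psi=0$ if the selection fails. By Lemma~\ref{lem:uniform}, the mean of $\psi(\tau)$ over $u$, $\Gamma$, and $\tau$ is at least $\eta-o(1)$. By Lemma~\ref{lem:box} and Jensen's inequality, all answers are accurate with probability at least
\[
\E_{u,\Gamma}\Bigl[\bigl(\E_\tau\psi(\tau)\bigr)^{2^r}\Bigr]\ \ge\ (\eta-o(1))^{2^r}.
\]
All other causes of failure have total probability $o(1)$. The procedure therefore outputs $x_1^*$ with probability at least $\frac12\eta^{2^r}$ once $D\ge D_0(k)$. All our estimates are effective, so $D_0$ is computable. We can ensure $D\ge D_0(k)$ by enlarging $D$, which preserves rigidity.

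Run the procedure independently $k$ times, with each variable in turn in the role of $x_1$. This takes time $f(k)D^{O(1)}$ and finds the solution of a rigid system with probability at least $1/f(k)$. To decide \textsc{Clique}, apply it to the system from Lemma~\ref{lem:rigid} (rejecting if a domain is empty), and accept if the output satisfies all constraints. A graph without a $\kappa$-clique is never accepted. A graph with a $\kappa$-clique is accepted with probability at least $2/3$ within $f(\kappa)(\ln\nu)^\kappa$ repetitions. Since $(\ln\nu)^\kappa\le\kappa!\,\nu$, the total running time is $f(\kappa)\nu^{O(1)}$.
\end{proof}

\begin{corollary}\label{cor:exact}
Assume that \textsc{Clique} has no randomized fixed-parameter algorithm, and let $\eta>0$. No polynomial-time algorithm computes $(p_{1h}(R))_{h\in H}$ on an $\eta$ fraction of the profiles of every sufficiently large size. The same holds if additive error $n^{-g(n)}$ is allowed, for any computable, nondecreasing, and unbounded function $g\colon\mathbb N\to\mathbb N$.
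\end{corollary}

\begin{proof}
It suffices to prove the second statement. Given $R$ and $C$, use the supposed algorithm if $n$ is sufficiently large and $g(n)\ge C$. Otherwise $n$ is bounded by a computable function of $C$, and we enumerate all orders. Theorem~\ref{thm:main} applies to the resulting algorithm.
\end{proof}

The corollary also covers algorithms that are fast only on the profiles on which they succeed, since other runs can be cut off. Moreover, the reduction uses $C=O(\kappa^4)$ and $n\le f(\kappa)\nu^{O(1)}$, which gives a quantitative bound.

\begin{corollary}
Unless \textsc{Clique} can be solved in randomized time $f(\kappa)\nu^{o(\kappa)}$, no algorithm with constant positive success rate runs in time $f(C)\,n^{o(C^{1/4})}$.
\end{corollary}

An assumption from parameterized complexity cannot be avoided in Theorem~\ref{thm:main}. Suppose that the satisfying inputs of a circuit of size $S$ with $\kappa\log S$ input bits could be counted in time $f(\kappa)S^{O(1)}$. A random affine map over $\mathbb F_2$ produces $n^{2C+3}$ pairwise independent, nearly uniform orders from indices of $O(C\log n)$ bits. Counting the indices for which agent $1$ takes house $h$ would then estimate $p_{1h}(R)$. By Chebyshev's inequality, these estimates would be accurate with high probability on every profile, and they would be found in time $f(C)n^{O(1)}$.

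Our results apply equally to every mechanism that induces the same lottery as $\rsd$, such as top trading cycles from uniformly random endowments \citep{Knu96,AS98}. They concern the whole lottery of one agent in a market with as many houses as agents. We leave open whether exact computation on random profiles is even \#P-hard, and what happens when there are many more houses than agents.

\end{document}
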